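# A Kan–Thurston theorem for locally profinite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every CW complex and every compact Hausdorff space is the image of a totally disconnected locally compact Hausdorff space under a continuous map that induces an isomorphism on cohomology in all positive degrees, for every coefficient sheaf. For compact targets we find the least possible weight of such a space; for the circle it is $\aleph_\omega$. We also show that the least cardinality of a locally profinite set with a nonzero product of $n$ degree-one classes is $\aleph_n$, answering a question of Aoki. Finally, we compute all mod 2 cohomology groups of the spaces studied by Schachner, answering his questions.

## 1. Introduction

A *locally profinite set* is a totally disconnected locally compact Hausdorff space. The compact ones have no higher sheaf cohomology, but the noncompact ones can. Which cohomology occurs, and how large a space is needed to carry it?

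### Previous results

For infinite cardinals $\kappa_0\le\dots\le\kappa_n$, let $\alpha(\kappa_i)=\kappa_i\cup\{\infty\}$ be the one-point compactification of the discrete space $\kappa_i$, and put
$$X(\vec\kappa)^-=\prod_{i\le n}\alpha(\kappa_i)\setminus\{(\infty,\dots,\infty)\}.$$
The best earlier results I know are the following. Apart from [S], the literature is cited from memory.

* A locally profinite set of weight or cardinality less than $\aleph_n$ has no cohomology in degree $n\ge1$. Bounds of this kind go back to Pierce, Osofsky and Wiegand [P, O, W]; see Lemma 2.1.
* Aoki [A] proved that $H^n(X(\vec\kappa)^-;\mathbb F_2)\neq0$ if $\kappa_i\ge\aleph_i$ for all $i$. He constructed a nonzero product of $n$ degree-one classes on a space of cardinality $\aleph_{2n-1}$, and a non-nilpotent class on a space of cardinality $\aleph_\omega$. The latter yields a nondescendable faithfully flat ring map; Zelich [Z] gave another construction of such maps. Aoki asked whether smaller spaces can carry these products. The question is recorded as open in [S, §6].
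* Schachner [S] proved the converse of Aoki's top-degree theorem and obtained partial results in lower degrees. He asked whether ZFC decides the vanishing of all the groups $H^k(X(\vec\kappa)^-;\mathbb F_2)$.

### New results

Write $w(K)$ for the weight of $K$.

**Theorem A.** *Let $K$ be a CW complex or a paracompact locally compact Hausdorff space, and let $1\le n\le\omega$.*

1. *There are a locally profinite set $X$ of weight at most $\max(w(K),\aleph_n)$ and a continuous surjection $f:X\to K$ such that, for every abelian sheaf $\mathcal F$ on $K$, the map*
$$f^*:H^i(K,\mathcal F)\longrightarrow H^i(X,f^*\mathcal F)$$
*is bijective for $0<i<n$ and, if $n$ is finite, injective for $i=n$. For $n=\omega$ it is thus an isomorphism in every positive degree.*
2. *If $K$ is compact and not totally disconnected, no locally profinite set of weight less than $\max(w(K),\aleph_n)$ admits such a map.*

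So in positive degrees, locally profinite sets realize the cohomology of every homotopy type, including cup products and cohomology operations. This is an analogue of the Kan–Thurston theorem [KT] on aspherical spaces.

For finite complexes we can also make the number of points optimal.

**Theorem B.** *Let $1\le n<\omega$ and let $L$ be a nonempty finite simplicial complex. There is a scattered locally profinite set $X_L$ of cardinality and weight $\aleph_n$, with homomorphisms*
$$H^i(|L|;M)\to H^i(X_L;M)$$
*that are natural in the abelian group $M$, compatible with cup products, bijective for $0<i<n$, and injective for $i=n$.*

*Consequently, for every nonzero ring $R$, the least cardinality and the least weight of a locally profinite set with classes $\eta_1,\dots,\eta_n\in H^1(-;R)$ satisfying $\eta_1\cdots\eta_n\ne0$ are both exactly $\aleph_n$. For $R=\mathbb F_2$ one can take $\eta_1=\dots=\eta_n$.*

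This gives the optimal answer to Aoki's question.

**Theorem C.** *Let $\kappa_0\le\dots\le\kappa_n$ be infinite cardinals. Then*
$$\dim_{\mathbb F_2}H^k(X(\vec\kappa)^-;\mathbb F_2)=
\begin{cases}
\kappa_n^{\kappa_0}&\text{if }k=0,\\
2^{\kappa_n}&\text{if }1\le k\le n\text{ and }\kappa_{n-k+i}\ge\aleph_i\text{ for all }1\le i\le k,\\
0&\text{otherwise.}
\end{cases}$$

This answers both numbered questions of [S, §6]. ZFC decides the vanishing in every case, and the three groups listed there are nonzero.

**A correction.** Theorem A of [S] is false as stated for $k\ge2$. It asserts, for example, that $H^2(X(\aleph_0,\aleph_0,\aleph_1,\aleph_1)^-;\mathbb F_2)\neq0$, which contradicts Lemma 2.1. Its proof treats a sum of $k$ functions, each eventually independent of one of $k$ variables, as eventually constant. This is valid only for $k=1$. No result of [S] is assumed below.

### Method and credit

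The main tool is Theorem 3.3, which says that deleting certain closed sets does not change cohomology in a range of degrees. Its prototype is the classical fact that continuous functions on the deleted Tychonoff plank extend to the corner. Related phenomena are Dowker's zero-dimensional space of positive covering dimension [D] and Holt's theorem that uncountable locally finite groups have one end [H]. Gaining one degree for each aleph is familiar from the work of Pierce and Osofsky. The space in Theorem A is modelled on Milnor's infinite join, taken fibrewise. The space in Theorem B is a punctured polyhedral product.

## 2. Preliminaries

We work in ZFC. Compact and locally compact spaces are Hausdorff, sheaves are abelian, and cohomology is derived-functor cohomology. The pullback of a sheaf $\mathcal F$ on $K$ to a space over $K$ is again written $\mathcal F$. We write $\operatorname{cd}Y$ for the supremum of the degrees in which some sheaf on $Y$ has nonzero cohomology.

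We use the usual long exact sequences, Mayer–Vietoris for two open or two closed sets, and the following standard facts [B, KS].

* **(F1)** Every sheaf on a profinite set is acyclic. Every sheaf on a locally profinite set is c-soft. For a c-soft sheaf on a locally compact space, $H^i_c=0$ for $i>0$, and compactly supported sections on a closed subset extend to compactly supported sections on the whole space.
* **(F2)** Cohomology of a compact space commutes with filtered colimits of sheaves. Proper base change holds for maps of compact spaces.
* **(F3)** For an open cover $(U_a)$ of $Y$ and a closed set $Z\subseteq Y$, there is a natural spectral sequence
$$E_1^{pq}=\prod_{a_0,\dots,a_p}H^q_{Z\cap U_{a_0\dots a_p}}(U_{a_0\dots a_p},\mathcal G)\Longrightarrow H_Z^{p+q}(Y,\mathcal G),$$
where $U_{a_0\dots a_p}=U_{a_0}\cap\dots\cap U_{a_p}$.

Given $\mathcal F$ on $K$ and a space $Y$ over $K$, let $G(Y)$ be the complex of global sections of the Godement resolution of $\mathcal F$ on $Y$. It computes $H^*(Y,\mathcal F)$, is contravariantly functorial in $Y$, and is exact in $\mathcal F$.

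For $n\le\omega$, a map of complexes is an *$n$-equivalence* if its cone has no cohomology in degrees less than $n$. Equivalently, it is bijective on $H^i$ for $i<n$ and, if $n$ is finite, injective on $H^n$.

We include a proof of the classical upper bound.

**Lemma 2.1.** *Let $m<\omega$. If a locally profinite set $X$ is a union of at most $\aleph_m$ compact open sets, then $\operatorname{cd}X\le m$. This applies whenever $X$ has weight or cardinality at most $\aleph_m$.*

*Proof.* If $m=0$, then $X$ is a topological disjoint union of profinite sets, and (F1) applies.

Let $m>0$. Write $X=\bigcup_{\beta<\omega_m}V_\beta$ with $V_\beta$ compact open, and put $U_\gamma=\bigcup_{\beta<\gamma}V_\beta$. By induction, $\operatorname{cd}U_\gamma\le m-1$ for $\gamma<\omega_m$. Let $\mathcal I^\bullet$ be a flasque resolution of a sheaf, and let $z\in\mathcal I^i(X)$ be a cocycle with $i>m$.

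We construct compatible $b_\gamma\in\mathcal I^{i-1}(U_\gamma)$ with $db_\gamma=z|_{U_\gamma}$ for $\gamma\le\omega_m$. At limit stages we glue. Given $b_\gamma$ with $\gamma<\omega_m$, choose a primitive $b$ of $z$ on $U_{\gamma+1}$. Since $i-1>m-1$, we have $b|_{U_\gamma}-b_\gamma=de$ for some $e$. Extend $e$ to $U_{\gamma+1}$ and put $b_{\gamma+1}=b-de$. At the end, $z=db_{\omega_m}$. ∎

## 3. An extension theorem

Fix a compact space $K$. **In this section, all products of spaces are fibre products over $K$.**

A *$K$-profinite space* is a compact space $Y$ with a continuous map $p:Y\to K$ whose fibres are profinite. For a sheaf $\mathcal F$ on $K$, put $\mathcal F^Y=p_*p^*\mathcal F$. By proper base change, its stalk at $x$ is the group of locally constant functions $p^{-1}(x)\to\mathcal F_x$. Checking on stalks gives two properties.

* **(P1)** A surjection $Y'\to Y$ of $K$-profinite spaces induces an injection $\mathcal F^Y\to\mathcal F^{Y'}$.
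* **(P2)** If $Y=\varprojlim Y_\gamma$ is a cofiltered limit of $K$-profinite spaces, then $\mathcal F^Y=\varinjlim\mathcal F^{Y_\gamma}$.

A *pair* $(Q,Z)$ consists of a $K$-profinite space $Q$ and a subset $Z$ that is an intersection of clopen sets. The product $(\prod Q_a,\prod Z_a)$ of any family of pairs is a pair.

Let $(Q,Z)$ be a pair, let $Y$ be $K$-profinite, and let $q:Q\times Y\to Q$ be the projection. By (F1) and proper base change, $R^jq_*\mathcal F=0$ for $j>0$, and $q_*\mathcal F$ is the pullback of $\mathcal F^Y$. Hence, naturally in $Y$,
$$H^i_{Z\times Y}(Q\times Y,\mathcal F)\cong H^i_Z(Q,\mathcal F^Y).\tag{1}$$

**Definition 3.1.** A pair $(Q,Z)$ has *depth at least $d$* if $H^i_Z(Q,\mathcal F)=0$ for all $i<d$ and all sheaves $\mathcal F$ on $K$.

Let $\lambda$ be an infinite regular cardinal. A pair $(Y,W)$ is *$\lambda$-long* if we can write
$$Y=\varprojlim_{\gamma<\lambda}Y_\gamma,\qquad Y\setminus W=\bigcup_{\gamma<\lambda}V_\gamma,$$
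where the $Y_\gamma$ form an inverse system of $K$-profinite spaces, and each $V_\gamma$ is clopen in $Y$ and maps **onto** $Y_\gamma$.

We need two examples.

* **(E1)** Let $K$ be a point. The ordinal space $(\lambda+1,\{\lambda\})$ is $\lambda$-long. Take $Y_\gamma=V_\gamma=[0,\gamma]$, with projections $\xi\mapsto\min(\xi,\gamma)$.
* **(E2)** Let $T\to K$ be a continuous surjection from a profinite set. The product of $\lambda$ copies of $(K\sqcup T,K)$ is $\lambda$-long. Take $Y_\gamma$ to be the product of the factors with index less than $\gamma$, and $V_\gamma$ to be the set of points whose $\gamma$-th coordinate lies in $T$.

**Lemma 3.2.** *Let $(Q,Z)$ have depth at least $d$, and let $(Y,W)$ be a pair.*

*(a) The product $(Q\times Y,Z\times W)$ has depth at least $d$.*

*(b) If $(Y,W)$ is $\lambda$-long and $Q\setminus Z$ is a union of fewer than $\lambda$ clopen subsets of $Q$, then the product has depth at least $d+1$.*

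*Proof.* Fix $\mathcal F$. For open $U\subseteq Y$, put $h^i(U)=H^i_{Z\times U}(Q\times U,\mathcal F)$.

If $U$ is clopen, then (1) gives $h^i(U)=0$ for $i<d$. Covering $Y\setminus W$ by clopen subsets of $Y$ and applying (F3), we also get $h^i(Y\setminus W)=0$ for $i<d$. The long exact sequence for the supports $Z\times W\subseteq Z\times Y$, together with excision, reads
$$h^{i-1}(Y\setminus W)\to H^i_{Z\times W}(Q\times Y,\mathcal F)\to h^i(Y)\to h^i(Y\setminus W).$$
This proves (a). It also reduces (b) to showing that $h^d(Y)\to h^d(Y\setminus W)$ is injective.

Consider the functor $\Phi(\mathcal G)=H^d_Z(Q,\mathcal G)$ on sheaves on $K$.

*The functor $\Phi$ preserves injections.* Indeed, pullback is exact, and $H^{d-1}_Z(Q,-)$ vanishes on all sheaves pulled back from $K$.

*The functor $\Phi$ commutes with colimits indexed by $\lambda$.* The functors $H^i(Q,-)$ do so by (F2). For $H^i(Q\setminus Z,-)$, apply (F3), without a support condition, to a cover by fewer than $\lambda$ clopen subsets of $Q$. Each $E_1$-term is a product of fewer than $\lambda$ cohomology groups of compact spaces. Since $\lambda$ is regular, such products commute with colimits indexed by $\lambda$. Hence $H^i(Q\setminus Z,-)$ commutes with these colimits, and the five lemma gives the claim for $\Phi$.

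Now suppose $c\in h^d(Y)=\Phi(\mathcal F^Y)$ vanishes in $h^d(Y\setminus W)$. By (P2), it is the image of some $c_\gamma\in\Phi(\mathcal F^{Y_\gamma})$. Since $V_\gamma\subseteq Y\setminus W$, the composite
$$\Phi(\mathcal F^{Y_\gamma})\to\Phi(\mathcal F^Y)\to\Phi(\mathcal F^{V_\gamma})=h^d(V_\gamma)$$
kills $c_\gamma$. But $V_\gamma\to Y_\gamma$ is onto, so this composite is injective by (P1). Thus $c_\gamma=0$, and so $c=0$. ∎

**Theorem 3.3.** *Let $n\le\omega$. Let $(Q,Z)$ be a product of pairs that includes, as distinct factors, an $\aleph_m$-long pair for each finite $m\le n$. Then, for every sheaf on $K$, the restriction $G(Q)\to G(Q\setminus Z)$ is an $n$-equivalence.*

*Proof.* It suffices to treat finite $n$. The empty product $(K,K)$ has depth at least $0$.

Suppose the product of the long factors for $\aleph_0,\dots,\aleph_{m-1}$ has depth at least $m$. The complement of its distinguished subset is a union of fewer than $\aleph_m$ clopen sets. By Lemma 3.2(b), multiplying by the $\aleph_m$-long factor gives depth at least $m+1$.

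So the product of the $n+1$ long factors has depth at least $n+1$. By Lemma 3.2(a), this persists after multiplying by the product of all remaining factors. Thus $H^i_Z(Q,\mathcal F)=0$ for $i\le n$, and the long exact sequence of cohomology with supports finishes the proof. ∎

## 4. Proof of Theorem A(1)

### The construction

The space $K$ has a cover $\mathcal C$ by compact subsets with the following properties:

1. $\mathcal C$ contains $\emptyset$ and is closed under binary unions and intersections.
2. Each member of $\mathcal C$ contains only finitely many other members.
3. A subset of $K$ is closed if its intersection with each $C\in\mathcal C$ is closed.
4. $|\mathcal C|\le\max(w(K),\aleph_0)$.

For a CW complex, take the finite subcomplexes. Property 4 holds because choosing one point in each open cell gives a discrete subspace.

For a paracompact locally compact space, take the family generated, as in property 1, by a locally finite cover by nonempty compact sets. Such a cover has at most $\max(w(K),\aleph_0)$ members, and each compact set meets only finitely many of them.

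For each $C\in\mathcal C$, choose a continuous surjection $T_C\to C$ from a profinite set of weight at most $\mu=\max(w(K),\aleph_0)$. For example, embed $C$ in $[0,1]^\mu$ and pull back the coordinatewise surjection $(2^\omega)^\mu\to[0,1]^\mu$.

Let $J=\mathcal C\times\omega_n$. For $j=(C,\xi)\in J$, let $p_j:T_j\to K$ be a copy of $T_C\to C\subseteq K$. Define
$$X\subseteq\prod_{j\in J}(T_j\sqcup\{*\})$$
to be the set of all $t$ such that

* at least one coordinate $t_j$ differs from $*$, and
* the points $p_j(t_j)$ with $t_j\ne *$ are all equal.

Let $f(t)\in K$ be this common value.

Since $K$ is Hausdorff, the second condition is closed. So $X$ is a profinite set with one point removed, and $w(X)\le\max(w(K),\aleph_n)$. On the open set $\{t_j\neq *\}$ we have $f(t)=p_j(t_j)$, so $f$ is continuous. It is surjective because $\mathcal C$ covers $K$.

Put $X_C=f^{-1}(C)$. Every point of $X$ has a neighbourhood contained in some $X_C$, namely one of the sets $\{t_j\ne *\}$.

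Fix a sheaf $\mathcal F$ on $K$. Regard $N_C=\Gamma_c(X_C,\mathcal F)$ as a complex in degree zero.

### Over a compact piece

**Lemma 4.1.** *For $C\in\mathcal C$, pullback and inclusion of sections give an $n$-equivalence*
$$G(C)\oplus N_C\longrightarrow G(X_C),\tag{2}$$
*natural with respect to restriction in $C$.*

*Proof.* Naturality is clear. Let $(Q,Z)$ be the product over $C$ of the pairs
$$(C\sqcup p_j^{-1}(C),\,C),\qquad j\in J.$$
The projection $Q\to C$ identifies $Z$ with $C$. Collapsing the summand $C$ of each factor to $*$ gives a continuous bijection $Q\setminus Z\to X_C$ over $C$. It is a homeomorphism because, for each $j$, it matches the compact open sets on which the $j$-th coordinate lies in $T_j$.

The factors indexed by $\{C\}\times\omega_n$ are copies of $(C\sqcup T_C,C)$. Among them choose disjoint blocks of size $\aleph_m$, one for each finite $m\le n$. By (E2) and Theorem 3.3, the map $G(Q)\to G(X_C)$ is an $n$-equivalence.

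On the other hand, the projection $Q\to C$ splits the long exact sequence
$$\cdots\to H^i_c(X_C,\mathcal F)\to H^i(Q,\mathcal F)\to H^i(C,\mathcal F)\to\cdots.$$
By (F1), $H^i_c(X_C,\mathcal F)=0$ for $i>0$. So pullback and extension by zero give a quasi-isomorphism $G(C)\oplus N_C\to G(Q)$. Its composite with $G(Q)\to G(X_C)$ is (2). ∎

If $K$ is compact, we may take $\mathcal C=\{\emptyset,K\}$, and the proof is complete. In general we pass to the limit over $\mathcal C$.

### Passing to the limit

**Lemma 4.2.** *Let $Y\to K$ be a continuous map such that the preimage $Y_C$ of each $C\in\mathcal C$ is locally compact. Let $\mathcal G$ be a sheaf on $Y$ that is c-soft on each $Y_C$. Then $\varprojlim^p_C\Gamma_c(Y_C,\mathcal G)=0$ for $p>0$.*

*Proof.* Topologize $\mathcal C$ by declaring the downward closed subsets open. Inverse systems are then the same as sheaves on $\mathcal C$, and $\varprojlim^p$ is sheaf cohomology. We show that our system is flasque.

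Suppose compatible compactly supported sections are given on $Y_D$ for all members $D\subsetneq C$. By properties 1 and 2, they glue to a compactly supported section on the finite union of these closed sets. By c-softness, this extends to an element of $\Gamma_c(Y_C,\mathcal G)$. Therefore a compatible family on any downward closed subset extends to all of $\mathcal C$, by recursion on the number of members contained in $C$. ∎

For a uniformly bounded below inverse system of complexes $(A_C)$, let $\operatorname{holim}A_C$ be the total complex of the usual double complex $\prod_{C_0\subseteq\dots\subseteq C_p}A^q_{C_0}$. This construction is exact and commutes with cones. There is a spectral sequence
$$\textstyle\varprojlim^p H^q(A_C)\Longrightarrow H^{p+q}(\operatorname{holim}A_C),$$
so $\operatorname{holim}$ preserves $n$-equivalences. Recall also that derived limits over a directed set can be computed on any cofinal subset, and that constant systems on a directed set have no higher limits [J].

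**Lemma 4.3.** *The natural maps $G(K)\to\operatorname{holim}G(C)$ and $G(X)\to\operatorname{holim}G(X_C)$ are quasi-isomorphisms.*

*Proof.* Both sides of the first map are exact in $\mathcal F$ and lie in nonnegative degrees. By dimension shifting, we may assume that $\mathcal F$ is injective, hence flasque.

A section over a compact subset of the Hausdorff space $K$ extends to a neighbourhood, and then to $K$. Thus $\mathcal F|_C$ is soft, and in particular acyclic. By Lemma 4.2, the system $\Gamma(C,\mathcal F)$ has no higher limits. Its limit is $\Gamma(K,\mathcal F)$ by property 3, since sections are continuous maps into the étalé space. This proves the first assertion.

For the second, let $\mathcal F$ be arbitrary. For open $U\subseteq X$, consider the map
$$G(U)\longrightarrow\operatorname{holim}_C G(U\cap X_C).$$
As $U$ varies, both sides are bounded below complexes of flasque sheaves on $X$, because direct images and products preserve flasqueness.

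If $U\subseteq X_D$ for some $D$, the system on the right is constant, with value $G(U)$, on the cofinal set $\{C:C\supseteq D\}$. So the map is a quasi-isomorphism for such $U$. These sets $U$ form a basis of $X$. We therefore have a quasi-isomorphism of bounded below complexes of flasque sheaves, which remains one on global sections. ∎

Applying $\operatorname{holim}$ to (2) gives an $n$-equivalence
$$\operatorname{holim}G(C)\oplus\operatorname{holim}N_C\longrightarrow\operatorname{holim}G(X_C).$$
By (F1) and Lemma 4.2, $\operatorname{holim}N_C$ has cohomology only in degree zero. By Lemma 4.3, the induced map in each degree $i>0$ is therefore $f^*:H^i(K,\mathcal F)\to H^i(X,\mathcal F)$. This proves Theorem A(1). ∎

## 5. Proof of Theorem A(2)

The lower bound comes from a difference between compact spaces and locally profinite sets of finite cohomological dimension.

**Proposition 5.1.** *Let $X$ be locally profinite with $\operatorname{cd}X=d$, where $1\le d<\infty$. Then for some set $I$, the map*
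$$\bigoplus_I H^d(X;\mathbb Z)\longrightarrow H^d\Big(X;\bigoplus_I\mathbb Z\Big)\tag{3}$$
*is not surjective.*

*Proof.* Choose a sheaf $\mathcal G$ with $H^d(X,\mathcal G)\neq0$, and put $I=\Gamma_c(X,\mathcal G)$. Every germ of $\mathcal G$ is represented by a section on a compact open set, which extends by zero. So the evaluation map from the constant sheaf $\bigoplus_I\mathbb Z$ to $\mathcal G$ is an epimorphism. Since $H^{d+1}$ vanishes on its kernel, the map
$$H^d\Big(X;\bigoplus_I\mathbb Z\Big)\to H^d(X,\mathcal G)\tag{4}$$
is onto.

Each $s\in I$ is supported in a compact open set $V$. The corresponding map $\mathbb Z\to\mathcal G$ factors through the constant sheaf on $V$ extended by zero, which is acyclic by (F1). Hence the composite of (3) and (4) is zero. Since (4) is nonzero, (3) is not onto. ∎

Now let $K$ be compact and not totally disconnected. Let $f:X\to K$ be any continuous surjection from a locally profinite set with the cohomological property in Theorem A(1).

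Choose distinct points $x,y$ in one component of $K$. Let $\mathcal F$ be the kernel of the epimorphism from the constant sheaf $\mathbb Z$ to the sum of the skyscraper sheaves $\mathbb Z$ at $x$ and $y$. This epimorphism is not onto on global sections, so $H^1(K,\mathcal F)\ne0$. Since $f^*$ is injective in degree one, $d=\operatorname{cd}X\ge1$.

Suppose $d$ is finite and $d<n$. Then $f^*$ is bijective in degree $d$ for all constant coefficients. By (F2), $H^d(K;-)$ commutes with direct sums, so (3) is bijective for every $I$. This contradicts Proposition 5.1.

Hence $\operatorname{cd}X\ge n$, and Lemma 2.1 gives $w(X)\ge\aleph_n$. This includes the case $n=\omega$. Finally, a compact continuous image of $X$ has weight at most $w(X)$ [E, §3.1], so $w(X)\ge w(K)$. ∎

## 6. Proof of Theorem B

Let
$$S=(\omega_0+1)\times(\omega_1+1)\times\dots\times(\omega_n+1)$$
be the product of ordinal spaces, with corner $\infty=(\omega_0,\dots,\omega_n)$. Regard $L$ as a family of nonempty subsets of a finite vertex set $V$. For $x\in S^V$, put $\operatorname{supp}x=\{v:x_v\ne\infty\}$, and define
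$$X_L=\{x\in S^V:\operatorname{supp}x\in L\}.$$

Adding the point with empty support gives the closed subset $\bigcup_{\sigma\in L}S^\sigma$ of $S^V$, where $S^\sigma$ is the set of points with support contained in $\sigma$. So $X_L$ is locally profinite. It is scattered because $S^V$ is. It has cardinality and weight $\aleph_n$, since it lies in $S^V$ and contains a copy of $S\setminus\{\infty\}$.

Following McCord [M], let $\widehat L$ be the set $L$ with the topology whose open sets are the upward closed sets. Taking supports, in barycentric coordinates on the right, gives continuous maps
$$X_L\longrightarrow\widehat L\longleftarrow|L|.$$
We claim that, with constant coefficients $M$:

* **(a)** $G(\widehat L)\to G(|L|)$ is a quasi-isomorphism.
* **(b)** $G(\widehat L)\oplus\Gamma_c(X_L,M)\to G(X_L)$ is an $n$-equivalence.

We use induction on the number of simplices. The empty complex is trivial.

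Suppose $L$ consists of a simplex $\sigma$ and its faces. Then $\widehat L$ is irreducible, so constant sheaves on it are flasque, and its cohomology is $M$ in degree zero. This gives (a). Also $X_L$ is $S^\sigma$ with its corner deleted. By (E1) and Theorem 3.3, the map $G(S^\sigma)\to G(X_L)$ is an $n$-equivalence. The cohomology of the profinite set $S^\sigma$ is $M\oplus\Gamma_c(X_L,M)$, concentrated in degree zero. This gives (b).

Otherwise, $L=L_1\cup L_2$ for proper subcomplexes $L_1,L_2$. Each of the constructions $\widehat L$, $|L|$ and $X_L$ takes subcomplexes to closed subsets and preserves unions and intersections. So all complexes in (a) and (b) satisfy Mayer–Vietoris; for $\Gamma_c$ this uses (F1). If $E(L)$ denotes the cone of either map, we obtain exact sequences
$$H^{i-1}E(L_1\cap L_2)\to H^iE(L)\to H^iE(L_1)\oplus H^iE(L_2).$$
The inductive hypothesis now gives (a) and (b) for $L$.

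The composites
$$H^i(|L|;M)\cong H^i(\widehat L;M)\to H^i(X_L;M)$$
are built from pullback maps, so they are natural in $M$ and respect cup products. By (b), they are bijective for $0<i<n$ and injective for $i=n$.

Take $L$ to triangulate the $n$-torus. The product of its $n$ standard degree-one classes is nonzero over every nonzero ring, and it stays nonzero on $X_L$. Taking $L$ to triangulate $\mathbb{RP}^n$ gives $\eta\in H^1(X_L;\mathbb F_2)$ with $\eta^n\ne0$. By Lemma 2.1, no locally profinite set of smaller cardinality or weight has a nonzero class in degree $n$. ∎

## 7. Proof of Theorem C

Write $X=X(\vec\kappa)^-$ and use coefficients $\mathbb F_2$. Put
$$D_a=\{x\in X:x_a\neq\infty\},\qquad U_s=D_0\cup\dots\cup D_s.$$
Every intersection of one or more of the $D_a$ is a topological disjoint union of profinite sets, and so is acyclic. As observed in [A], the alternating Čech complex of this *standard cover* therefore computes $H^*(X)$. In particular, $H^k(X)=0$ for $k>n$, and $|H^k(X)|\le2^{\kappa_n}$ for all $k$.

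We will use that the dimension of an infinite $\mathbb F_2$-vector space equals its cardinality.

### Degree zero

The dense subset $D_0$ is a disjoint union of $\kappa_0$ profinite sets, each with at most $\kappa_n$ clopen subsets. So $|H^0(X)|\le\kappa_n^{\kappa_0}$. Equality is clear if $n=0$. If $n\ge1$, the $\kappa_n^{\kappa_0}$ injections $e:\kappa_0\to\kappa_n$ give distinct clopen subsets $\{(\xi,\dots,\xi,e(\xi)):\xi<\kappa_0\}$ of $X$.

### Vanishing

Let $1\le i\le k\le n$, put $r=n-k+i$, and suppose $\kappa_r<\aleph_i$. The set $U_r$ is covered by the compact open sets $\{x_a=\xi\}$ with $a\le r$ and $\xi<\kappa_a$. There are at most $\aleph_{i-1}$ of these, so $\operatorname{cd}U_r\le i-1$ by Lemma 2.1.

For $s<n$, the space $U_s\cap D_{s+1}$ is the topological disjoint union of the clopen subsets $U_s\cap\{x_{s+1}=\xi\}$ of $U_s$. Hence $\operatorname{cd}(U_s\cap D_{s+1})\le\operatorname{cd}U_s$. Since $\operatorname{cd}D_{s+1}=0$, Mayer–Vietoris gives $\operatorname{cd}U_{s+1}\le\operatorname{cd}U_s+1$. Therefore
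$$\operatorname{cd}X\le(i-1)+(n-r)=k-1,$$
and $H^k(X)=0$.

### Nonvanishing

Let $1\le k\le n$, now put $r=n-k$, and suppose $\kappa_{r+i}\ge\aleph_i$ for $1\le i\le k$. The first step below builds on the diagonal sets of [S, §3]. The second is a slicing argument of the kind used in [A] and [S, §5].

*Step 1: reduction to top degree.* Let $X'=X(\kappa_0,\kappa_{r+1},\dots,\kappa_n)^-$, and let $B=\kappa_0\times\kappa_{r+1}\times\dots\times\kappa_n\subseteq X'$. Repeating the first coordinate $r+1$ times defines a closed embedding
$$\delta:X'\to X,\qquad\delta(\xi,y)=(\xi,\dots,\xi,y).$$
We claim that $\delta^*:H^k(X)\to H^k(X')$ is onto.

The cover of $X$ by the $k+1$ sets $U_r,D_{r+1},\dots,D_n$ pulls back to the standard cover of $X'$. Let $O$ be the intersection of these $k+1$ sets. Then $\delta(B)=O\cap\delta(X')$ is closed in $O$. It is also open, because its points are isolated in $X$.

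A class in $H^k(X')$ is represented by a function on $B$. Transport it to $\delta(B)$ and extend by zero to a continuous function on $O$. This is an alternating Čech $k$-cocycle, since the cover has only $k+1$ members. By naturality of the map from Čech to sheaf cohomology, its class pulls back to the given class. This proves the claim.

*Step 2: top degree.* Call an $\mathbb F_2$-valued function on a finite product of infinite sets *trivial* if it is a sum $\sum_i g_i$, where $g_i$ is constant off a finite set on each line in the $i$-th coordinate direction. Triviality is preserved by restriction to a product of infinite subsets. By the standard cover, $H^k(X')$ is the space of functions on $B$ modulo the trivial ones.

We use the following observation.

> Let $j\ge1$. Suppose $h$ is nontrivial on $\omega_0\times\dots\times\omega_{j-1}$, and $u:A\to\mathbb F_2$ takes each value at least $\aleph_j$ times. Then $(h\otimes u)(x,a)=h(x)u(a)$ is nontrivial.

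Indeed, suppose $h\otimes u=\sum_{i\le j}g_i$ as above. There are only $\aleph_{j-1}$ lines in the last direction. So the slices $g_j(-,a)$ coincide for all $a$ outside a set of size at most $\aleph_{j-1}$. Choose $a,a'$ outside that set with $u(a)=1$ and $u(a')=0$. Then
$$h=\sum_{i<j}\big(g_i(-,a)-g_i(-,a')\big)$$
is trivial, a contradiction.

Starting from the parity function on $\omega$, the observation produces a nontrivial $h$ on $\omega_0\times\dots\times\omega_{k-1}$. By our hypothesis on the cardinals, this product is contained in the product of the first $k$ factors of $B$. Extend $h$ by zero to the larger product.

Partition $\kappa_n$ into $\kappa_n$ pieces of size $\kappa_n$. Let $E$ be the vector space of functions $u:\kappa_n\to\mathbb F_2$ that are constant on each piece and zero on one fixed piece. Then $|E|=2^{\kappa_n}$, and every nonzero $u\in E$ takes both values $\kappa_n\ge\aleph_k$ times. By the observation, the linear map
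$$E\to H^k(X'),\qquad u\mapsto[h\otimes u]$$
is injective. Step 1 now gives $|H^k(X)|\ge2^{\kappa_n}$, which matches the upper bound. ∎
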